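\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\HH{\mathbb{H}}
\def\cC{\mathcal{C}}
\def\HFm{\mathrm{HF}^-}
\def\HFhat{\widehat{\mathrm{HF}}}
\def\HFLhat{\widehat{\mathrm{HFL}}}
\def\CFL{\mathrm{CFL}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{Large surgeries and L-space surgeries on links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

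\begin{abstract}
Surgery on a nontrivial knot of genus $g$ is large from slope $2g-1$ onward, and the L-space surgeries on an L-space knot begin at this slope. We extend both facts to links with any number of components. For an arbitrary link, the large surgery formula holds whenever the framing matrix satisfies an adjunction-type inequality against the Thurston norm. For an L-space link, we give a closed formula, in terms of the Alexander polynomials of its sublinks, for the set of rational multislopes above which every surgery is an L-space. As an application, we give a condition under which simultaneous cables of a link are L-space links.
\end{abstract}

\maketitle

\section{Introduction}

We work with Heegaard Floer homology over $\F=\Z/2\Z$. A rational homology sphere $Y$ is an \emph{L-space} if $\dim\HFhat(Y)=|H_1(Y;\Z)|$. Equivalently, the completed group $\HFm(Y,\mathfrak s)$ is $\F[[U]]$ in every Spin$^c$ structure. When every integral surgery on $L\subset S^3$ with large enough coefficients is an L-space, one calls $L$ an \emph{L-space link}. Gorsky and Hom \cite{GH} showed that the cable link $K_{rm,rn}$ has this property exactly when $K$ does and $n/m\ge 2g(K)-1$. The number $2g(K)-1$ comes from the following result of Ozsv\'ath and Szab\'o.

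\begin{Theorem}[\cite{OSint,OSrat}]\label{thm:knot}
Let $K\subset S^3$ be a knot of genus $g\geq 1$.
\begin{enumerate}[label=(\alph*)]
\item If $p\ge 2g-1$ and $|s|\le p/2$ are integers, then $\HFm(S^3_p(K),[s])\simeq H_*(A^-(s))$.
\item If $K$ is an L-space knot and $\rho\in\Q$, then $S^3_\rho(K)$ is an L-space if and only if $\rho\ge 2g-1$.
\end{enumerate}
\end{Theorem}

We ask what replaces $2g-1$ for an oriented link $L=L_1\cup\dots\cup L_r$. For $\rho\in\Q^r$, let $\Lambda_\rho$ be the symmetric matrix with diagonal $\rho$ whose other entries are the linking numbers $\ell_{ij}$. Put
$$
\HH(L)=\bigoplus_{i}\Big(\Z+\tfrac12\sum_{j\ne i}\ell_{ij}\Big).
$$
Link Floer homology assigns a complex $A^-(s)$ to each $s\in\HH(L)$, and the Spin$^c$ structures on an integral surgery $S^3_\Lambda(L)$ are indexed by $\HH(L)/\Lambda\Z^r$. For $Z\in\Z^r$, write $|Z|=\sum|Z_i|$. Let $\|Z\|$ be the Thurston norm of the class in $H^1(S^3\setminus L)$ that takes the value $Z_i$ on the $i$th meridian.

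Manolescu and Ozsv\'ath \cite{MO} proved that the complexes $A^-(s)$ compute all sufficiently large surgeries. Our first theorem gives a geometric threshold. For a nontrivial knot, inequality \eqref{eq:large} says that $p\ge 2g-1$.

\begin{Theorem}\label{thm:large}
Let $L$ be any link, and let $\Lambda$ be a positive definite integral framing such that
\begin{equation}\label{eq:large}
Z\cdot\Lambda Z>\|Z\|-|Z|\qquad\text{for all nonzero }Z\in\Z^r.
\end{equation}
If $s\in\HH(L)$ minimizes $s\cdot\Lambda^{-1}s$ in its class modulo $\Lambda\Z^r$, then
$$
\HFm(S^3_\Lambda(L),[s])\simeq H_*(A^-(s)).
$$
In particular, if $L$ is an L-space link, then $S^3_\Lambda(L)$ is an L-space.
\end{Theorem}

For L-space links we find the exact threshold. We write $\rho'\ge\rho$ if $\rho'_i\ge\rho_i$ for all $i$.

\begin{definition}
A multislope $\rho\in\Q^r$ is \emph{stable} if $S^3_{\rho'}(L)$ is an L-space for every rational $\rho'\ge\rho$.
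\end{definition}

If $L$ is an L-space link, then $H_*(A^-(s))\simeq\F[[U]]$, and its generator has degree $-2h(s)$ for an integer $h(s)$. Gorsky and N\'emethi \cite{GNlattice} expressed $h$ explicitly through the Alexander polynomials of the sublinks of $L$; see also \cite[Section 3]{GH}.

\begin{definition}\label{def:obstruction}
Let $Z\in\Z^r$. A point $s\in\HH(L)$ is \emph{$Z$-descending} if
$$
h(s+e_i)<h(s)\ \text{ whenever } Z_i>0,\qquad h(s-e_i)=h(s)\ \text{ whenever } Z_i<0.
$$
An \emph{obstruction at $\rho$} is a triple $(Z,u,v)$ in which $Z\neq0$, the points $u$ and $v$ are $Z$-descending, and the vector $E=\Lambda_\rho Z-u-v$ satisfies
$$
\sgn(Z_i)E_i<1\ \text{ if } Z_i\ne0,\qquad E_i=0\ \text{ if } Z_i=0.
$$
\end{definition}

\begin{Theorem}\label{thm:main}
Let $L$ be an L-space link with any number of components. A multislope $\rho\in\Q^r$ is stable if and only if $\Lambda_\rho$ is positive definite and there is no obstruction at $\rho$.
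\end{Theorem}

\noindent For a knot, the triple $(1,g-1,g-1)$ produces the bound $2g-1$. In general the boundary of the stable set is a staircase. The conditions in the coordinates with $Z_i=0$ do not involve $\rho$. A triple that satisfies them obstructs exactly the orthant $\{\rho:\rho_i<c_i\text{ for all }i\}$, whose \emph{corner} is
\begin{equation}\label{eq:corner}
c_i=\frac{1}{|Z_i|}+\frac{u_i+v_i-\sum_{j\ne i}\ell_{ij}Z_j}{Z_i}\quad (Z_i\neq 0),\qquad c_i=+\infty\quad(Z_i=0).
\end{equation}

\begin{Corollary}\label{cor:stair}
Let $L$ be an L-space link.
\begin{enumerate}[label=(\alph*)]
\item The stable set is determined by the linking numbers and the Alexander polynomials of the sublinks of $L$. A compact set of real multislopes on which $\Lambda_\rho$ is positive definite meets only finitely many of the orthants \eqref{eq:corner}.
\item If all linking numbers vanish, it is enough to take $Z\in\{0,\pm1\}^r$. The stable set is then $\Q_{>0}^r$ with finitely many orthants removed, and their corners lie in $(\Z\cup\{+\infty\})^r$.
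\item Suppose that every proper sublink of $L$ is an unlink and that $\Lambda_\rho$ is positive definite. Then $S^3_\rho(L)$ is an L-space if and only if there is no obstruction at $\rho$.
\end{enumerate}
\end{Corollary}

\noindent The stable set also gives a condition for cabling. The next statement extends the ``if'' direction of the theorem of Gorsky and Hom to companions with several components.

\begin{Corollary}\label{cor:cable}
Let $(n_1/m_1,\dots,n_r/m_r)$ be stable for $L$, with $m_i>0$ and $\gcd(m_i,n_i)=1$. For any $k_i\ge1$, the link obtained by replacing each $L_i$ with its $(k_im_i,k_in_i)$ cable is an L-space link.
\end{Corollary}

The problem of describing the L-space surgeries on an L-space link was taken up by Y.~Liu \cite{Liu} and by Gorsky and N\'emethi \cite{GNset}. Their work, and that of Gorsky, B.~Liu and Moore \cite{GLM,BLiu}, gives detailed results on integral surgeries for two components. Rational surgeries were studied by S.~Rasmussen \cite{SR} for satellites by torus links and algebraic links, and by Santoro and Zhou \cite{SZ} for two-bridge links. The closest predecessors of Theorem \ref{thm:main} are the formula of J.~and S.~Rasmussen \cite{RR} for one boundary torus, which also involves pairs of lattice points, and N\'emethi's theorem \cite{Nemethi} that a singularity link is an L-space exactly when the singularity is rational. Massoni and Zung \cite{MZ} found similar staircases for foliations transverse to a flow, and proposed looking for them in Floer homology.

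The proofs use the link surgery formula of \cite{MO}, arranged on a cubical lattice as in lattice homology \cite{Nemethi,GLM,ZemkeLattice}. This formula contains higher homotopies that are not known in general. The arguments below work for whatever values they take.

\begin{remark}
Theorem \ref{thm:main} does not list all L-space surgeries. It says nothing about framings that are not positive definite. Outside cases such as Corollary \ref{cor:stair}(c), we also do not decide whether a positive definite L-space surgery on an L-space link must be stable.
\end{remark}

\noindent Theorem \ref{thm:large} is proved in Section \ref{sec:large}, and Theorem \ref{thm:main} and its corollaries in Section \ref{sec:main}. Section \ref{sec:examples} contains examples.

\section{Dehn surgery and the link surgery complex}

\subsection{Stable multislopes}

We need one fact about varying a single slope.

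\begin{theorem}[\cite{RR}; see also \cite{HRW}]\label{thm:RR}
Let $N$ be a compact connected oriented three-manifold with torus boundary and at least two L-space filling slopes. Then its L-space slopes form either a closed interval in $\Q P^1$ or the complement of the rational longitude.
\end{theorem}

Suppose that $\Lambda_\rho$ is positive definite, and fix all slopes but the $i$th. Every slope in $[\rho_i,\infty]$ gives a rational homology sphere, so this arc avoids the rational longitude. Hence the L-space slopes in $[\rho_i,\infty]$ form a closed subinterval, possibly empty. We call this the \emph{interval property}. For integral slopes, part (b) of the next lemma is essentially Liu's criterion \cite[Proposition 1.11]{Liu}.

\begin{lemma}\label{lem:stable}
Let $L$ be any link and let $\rho\in\Q^r$.
\begin{enumerate}[label=(\alph*)]
\item If $\rho$ is stable, then $\Lambda_\rho$ is positive definite and the restriction of $\rho$ to each sublink is stable.
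\item If $\Lambda_\rho$ is positive definite and $\rho$ gives an L-space on every sublink, including $L$, then $\rho$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Raise the coordinates of $\rho$ one at a time to large integers. At the end the matrix is positive definite. If it was not so at the start, its determinant vanishes along the way. The determinant is affine in each coordinate, so it then vanishes at a rational $\rho'\ge\rho$, contrary to stability. Next, fix slopes $\rho'_j\ge\rho_j$ for $j\ne i$. All slopes in $[\rho_i,\infty)$ on $L_i$ give L-spaces, so the slope $\infty$ does too. Thus $\rho$ restricts to a stable multislope on $L-L_i$, and we may iterate.

(b) By induction on $r$, the restrictions to proper sublinks are stable. Suppose that $\rho'\ge\rho$ gives an L-space. Replacing $\rho'_i$ by $\infty$ also gives an L-space, so by the interval property we may raise $\rho'_i$ arbitrarily. Start at $\rho$ and do this for each $i$.
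\end{proof}

\subsection{The link surgery formula}

Let $\CFL(L)$ be the full link Floer complex. It is free over $\F[X_1^+,X_1^-,\dots,X_r^+,X_r^-]$, where $X_i^\pm$ has Alexander degree $\pm e_i$. Setting all these variables to zero gives a complex with homology $\HFLhat(L)$. Put $U_i=X_i^+X_i^-$ and $U=U_1$. Then $A^-(s)$ is the part of $\CFL(L)$ in Alexander degree $s$, completed over $\F[[U_1,\dots,U_r]]$.

For $M\subset\{1,\dots,r\}$, let $L_M$ be the corresponding sublink. Define $\pi_M\colon\HH(L)\to\HH(L-L_M)$ by $\pi_M(s)_i=s_i-\frac12\sum_{j\in M}\ell_{ij}$. The following statement collects what we use from \cite{MO}. See \cite{ZemkeBordered} for the formulation in terms of $\CFL(L)$, and in particular for (ii).

\begin{theorem}[\cite{MO}]\label{thm:MO}
Let $\Lambda$ be an integral framing with $\det\Lambda\ne0$. There are complexes $A(s,M)$ over $\F[[U_1,\dots,U_r]]$, with $A(s,\emptyset)=A^-(s)$, and maps
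$$
\Phi^\varepsilon\colon A(s,M)\to A\Big(s+\sum_{\varepsilon_i=-}\Lambda e_i,\ M\cup N\Big),\qquad N\cap M=\emptyset,\quad \varepsilon\in\{\pm\}^N,
$$
where $N=\emptyset$ gives the internal differential. The complex $A(s,M)$ and the maps out of it depend on $s$ only through $\pi_M(s)$. They have the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $s_0\in\HH(L)$, the product $\cC=\prod_{x\in\Z^r}\bigoplus_M A(s_0+\Lambda x,M)$, with differential $\sum\Phi^\varepsilon$, is a relatively $\Z$-graded complex. Its homology is $\HFm(S^3_\Lambda(L),[s_0])$.
\item For $i\notin M$ there are commuting chain maps $X_i^\pm\colon A(s,M)\to A(s\pm e_i,M)$, given by multiplication when $M=\emptyset$. If $i\notin M\cup N$, they commute with $\Phi^\varepsilon$. If $i\in N$, then $\Phi^\varepsilon X_i^{\varepsilon_i}=\Phi^\varepsilon$.
\item Write $\Phi_i^\sigma$ for the map with $N=\{i\}$ and sign $\sigma$. There is a constant $C$ such that $\Phi_i^\sigma$ is a quasi-isomorphism on $A(s,M)$ whenever $\sigma s_i\ge C$.
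\item Fix $M$ and the coordinates $x_j$ for $j\in M$. The terms $A(s_0+\Lambda x,M')$ with $M'\supset M$ form a complex of the same kind for the framed sublink $L-L_M$, in one Spin$^c$ structure. In particular, $A(s,M)$ has the homology of $A^-(L-L_M,\pi_M(s))$.
\end{enumerate}
\end{theorem}

Divide $\R^r$ into the open unit cubes of all dimensions, which we call \emph{cells}. Place $A(s_0+\Lambda x,M)$ on the cell $x-(0,1)^M$. The differential then runs from a cell to the cells that have it as a face. The map $\Phi_i^\sigma$ out of the vertex $x$ lands on the edge from $x$ to $x-\sigma e_i$.

\subsection{Blocks}

\begin{definition}
A \emph{block} is a product $B=\prod B_i\subset\R^r$ in which each $B_i$ is either an open interval $(k,k+1)$ with $k\in\Z$, or a nonempty closed interval with endpoints in $\Z\cup\{\pm\infty\}$. The indices of the first kind are the \emph{open directions}, and their number is $o(B)$. We write $\cC(B)$ for the subquotient of $\cC$ carried by the cells in $B$.
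\end{definition}

Choose a cell of dimension $o(B)$ in $B$ as a base. After changing $s_0$, we may assume that it is $-(0,1)^M$, where $M$ is the set of open directions. Consider the vectors $Z\in\Z^r$ with $Z_i=0$ for $i\in M$ and $Z_i\in B_i$ for $i\notin M$. Let $P_Z$ be the product whose $i$th factor is $B_i$ for $i\in M$, and otherwise is
$$
(Z_i-1,Z_i]\ \text{ if }Z_i>0,\qquad \{0\}\ \text{ if }Z_i=0,\qquad [Z_i,Z_i+1)\ \text{ if }Z_i<0.
$$
These \emph{pieces} partition $B$, and $P_0$ is the base cell. Each component of the differential either preserves the piece or increases $|Z|$, so each piece carries a subquotient complex $\cC(P_Z)$.

If $Z_i\ne0$, the cells of $P_Z$ come in pairs joined by $\Phi_i^{\sgn Z_i}$. Filtering by the dimension in the other directions, we see that
\begin{equation}\label{eq:pair}
\text{$\cC(P_Z)$ is acyclic if all these maps are quasi-isomorphisms.}
\end{equation}
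The next lemma is a version of the truncation argument in \cite{MO,Liu}.

\begin{lemma}\label{lem:trunc}
Let $B'\subset B$ be a bounded block containing the base cell.
\begin{enumerate}[label=(\alph*)]
\item If every piece outside $B'$ is acyclic, then the projection $\cC(B)\to\cC(B')$ is a quasi-isomorphism.
\item If $\Lambda$ is positive definite, then all but finitely many pieces are acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
The block $B'$ is a union of pieces, and the kernel of the projection is the direct product of the other pieces. It has a complete descending filtration by $|Z|$ with acyclic quotients, which proves (a).

For (b), the quantity $Z\cdot(s_0+\Lambda Z)$ grows quadratically in $|Z|$. So for large $|Z|$ there is an $i$ with $Z_i\neq0$ for which $\sgn(Z_i)(s_0+\Lambda Z)_i$ is as large as we like. The index $s$ of any cell of $P_Z$ differs from $s_0+\Lambda Z$ by a bounded amount. Now apply Theorem \ref{thm:MO}(iii) and \eqref{eq:pair}.
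\end{proof}

\section{Large surgeries and the Thurston norm}\label{sec:large}

A piece can be acyclic even when no single direction cancels as in \eqref{eq:pair}. We detect this with the following theorem.

\begin{theorem}[\cite{OSnorm}]\label{thm:norm}
If $\HFLhat(L,s)\ne0$, then $2Z\cdot s\le\|Z\|+|Z|$ for every $Z\in\Z^r$.
\end{theorem}

\noindent In \cite{OSnorm} the link has no split unknotted components. Adding such a component tensors $\HFLhat$ with a space in Alexander degree zero, so the inequality holds in general.

Fix $Z\ne0$. Put $\sigma_i=\sgn Z_i$ and $I=\{i:Z_i\ne0\}$, and for $J\subset I$ write $\sigma_J=\sum_{i\in J}\sigma_ie_i$. For $t\in\HH(L)$, consider the two complexes
$$
Q(t)=\bigoplus_{J\subset I}A^-(t+\sigma_J),\qquad
K(t)=\bigoplus_{N\subset I}A\Big(t+\sum_{i\in N,\ \sigma_i=-}\Lambda e_i,\ N\Big).
$$
The first is the iterated cone of the maps $X_i^{\sigma_i}$ for $i\in I$. The differential on the second consists of the maps $\Phi^\varepsilon$ whose signs agree with $\sigma$. For the block $B=\R^r$ we have $\cC(P_Z)=K(s_0+\Lambda Z)$.

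\begin{lemma}\label{lem:Q}
If $2Z\cdot t>\|Z\|-|Z|$, then $Q(t)$ is acyclic.
\end{lemma}

\begin{proof}
Completion is flat, so we may work before completing. Then $Q(t)$ is the part in Alexander degree $t+\sigma_I$ of the Koszul complex of $\CFL(L)$ for the regular sequence $(X_i^{\sigma_i})_{i\in I}$. It is therefore quasi-isomorphic to the part of
$$
\CFL(L)/(X_i^{\sigma_i}:i\in I)
$$
in that degree. Replace $\CFL(L)$ by a homotopy equivalent free complex on a homogeneous basis of $\HFLhat(L)$. None of the remaining variables increases the pairing of the Alexander degree with $Z$. By Theorem \ref{thm:norm}, the quotient is supported where $2Z\cdot s\le\|Z\|+|Z|$. However,
$$
2Z\cdot(t+\sigma_I)=2Z\cdot t+2|Z|>\|Z\|+|Z|,
$$
so the quotient vanishes in degree $t+\sigma_I$.
\end{proof}

\begin{lemma}\label{lem:K}
If $2Z\cdot t>\|Z\|-|Z|$, then $K(t)$ is acyclic.
\end{lemma}

\begin{proof}
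For $i\in I$, define $Y_i\colon K(t)\to K(t+\sigma_ie_i)$ to be $X_i^{\sigma_i}$ on the summands with $i\notin N$ and the identity on those with $i\in N$. The latter summands do not depend on $t_i$, so this makes sense. By Theorem \ref{thm:MO}(ii), the $Y_i$ are commuting chain maps.

Let $T(t)=\bigoplus_{J\subset I}K(t+\sigma_J)$ be their iterated cone, and filter it by $|N|$. The part with a given $N\ne\emptyset$ is a cone of an identity map, and hence is acyclic. The part with $N=\emptyset$ is $Q(t)$. Thus $T(t)$ is acyclic by Lemma \ref{lem:Q}. It follows that $K(t)$ is acyclic provided that $K(t+\sigma_J)$ is acyclic for all $J\ne\emptyset$.

Every point $t'=t+\sum_{i\in I}n_i\sigma_ie_i$ with $n_i\ge0$ satisfies the hypothesis of the lemma. If $\sigma_it'_i$ is large for some $i\in I$, then $K(t')$ is acyclic by Theorem \ref{thm:MO}(iii), as in \eqref{eq:pair}. Only finitely many points $t'$ remain, and downward induction on $\sum n_i$ finishes the proof.
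\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Take $s_0=s$ and $B=\R^r$, with base vertex $0$. The minimality of $s$ means that $2Z\cdot s+Z\cdot\Lambda Z\ge0$ for all $Z$. So for $Z\ne0$,
$$
2Z\cdot(s+\Lambda Z)\ \ge\ Z\cdot\Lambda Z\ >\ \|Z\|-|Z|.
$$
By Lemma \ref{lem:K}, every piece other than $P_0$ is acyclic. By Lemma \ref{lem:trunc}(a), the projection $\cC\to A^-(s)$ is a quasi-isomorphism.
\end{proof}

\section{L-space surgeries on L-space links}\label{sec:main}

In this section $L$ is an L-space link. So are all its sublinks \cite[Lemma 1.10]{Liu}, and hence every cell has homology $\F[[U]]$.

\subsection{The \texorpdfstring{$h$}{h}--function and descending points}

We use three standard properties of $h$ (see \cite{Liu,BG}):
\begin{gather}
h(s-e_i)-h(s)\in\{0,1\},\qquad h(-s)=h(s)+\textstyle\sum_i s_i,\label{eq:h}\\
h(s)=h_{L-L_M}(\pi_M(s))\quad\text{if $s_j\gg0$ for all $j\in M$}.\label{eq:forget}
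\end{gather}
Put $\hat h(s)=h(s)+\frac12\sum s_i$. By \eqref{eq:h}, this function is even and changes by $\pm\frac12$ along each unit step. We say that $s$ \emph{descends in direction $(i,\sigma)$} if $\hat h(s+\sigma e_i)<\hat h(s)$. Thus $s$ is $Z$-descending exactly when it descends in direction $(i,\sgn Z_i)$ for each $i$ with $Z_i\ne0$.

The map $X_i^+$ has homological degree $0$ and $X_i^-$ has degree $-2$. Their composite acts on homology as $U$. Hence $X_i^\sigma$ sends the generator of $H_*(A^-(s))$ to $U$ times the generator if $s$ descends in direction $(i,\sigma)$, and to the generator otherwise. By Theorem \ref{thm:MO}(ii) and (iii), the map $\Phi_i^\sigma$ on $H_*(A^-(s))$ is multiplication by $U^{a_i^\sigma(s)}$, where
\begin{equation}\label{eq:a}
a_i^\sigma(s)=\#\{n\ge0: s+n\sigma e_i\text{ descends in direction }(i,\sigma)\}.
\end{equation}
We have $a_i^{\sigma}(s)=a_i^{-\sigma}(-s)$, and $a_i^\sigma(s)=0$ when $\sigma s_i\ge C$. Call $s$ \emph{weakly $Z$-descending} if $a_i^{\sgn Z_i}(s)>0$ whenever $Z_i\ne0$.

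\begin{lemma}\label{lem:push}
If $s$ is weakly $Z$-descending, then $s+\sum_i n_i\sgn(Z_i)e_i$ is $Z$-descending for some integers $n_i\ge0$.
\end{lemma}

\begin{proof}
Write $\sigma_i=\sgn Z_i$. The inequality $a_j^{\sigma_j}(s)>0$ holds if and only if $\hat h(s+n\sigma_je_j)<\hat h(s)+n/2$ for some $n\geq1$. Suppose that $Z_i\neq0$ and that $s$ does not descend in direction $(i,\sigma_i)$. Put $s'=s+\sigma_ie_i$, so that $\hat h(s')=\hat h(s)+\frac12$. For each $j$ with $Z_j\ne0$, and $n$ as above,
$$
\hat h(s'+n\sigma_je_j)\le\hat h(s+n\sigma_je_j)+\tfrac12<\hat h(s')+\tfrac n2.
$$
So $s'$ is again weakly $Z$-descending, and we replace $s$ by $s'$. Weakly $Z$-descending points satisfy $\sigma_is_i<C$ whenever $Z_i\neq 0$, so the process stops.
\end{proof}

\begin{lemma}\label{lem:sublink}
If a sublink has an obstruction at the restriction of $\rho$, then $L$ has an obstruction at $\rho$.
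\end{lemma}

\begin{proof}
Let $(Z,\bar u,\bar v)$ be an obstruction for $L-L_M$, and extend $Z$ by zero. Choose $u$ with $\pi_M(u)=\bar u$ and $u_j\gg0$ for $j\in M$. Define $v$ by $\pi_M(-v)=-\bar v$ and $v_j=(\Lambda_\rho Z)_j-u_j$ for $j\in M$. Then $-v_j\gg0$. By \eqref{eq:forget} and the evenness of $\hat h$, both $u$ and $v$ are $Z$-descending. Finally, $E_j=0$ for $j\in M$, and $u_i+v_i=\bar u_i+\bar v_i$ for $i\notin M$.
\end{proof}

\subsection{Cutting blocks}

Fix a positive definite integral framing $\Lambda$ and a point $s_0\in\HH(L)$, and write $s(x)=s_0+\Lambda x$. Define the \emph{weight} $w(c)$ of a cell by declaring that the generator of its homology has degree $2w(c)-\dim c$ in $\cC$. If $c$ is a codimension one face of $c'$, the map between their homologies is $U^a$ for some $a\geq0$, by \eqref{eq:a} applied to a sublink. Then $w(c')=w(c)+a$. We may therefore normalize the weights to be integers, and
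\begin{equation}\label{eq:edge}
\text{the edge from $x$ to $x-\sigma e_i$ has weight } w(x)+a_i^\sigma(s(x)).
\end{equation}
For a bounded block $B$, let $w(B)$ be the least weight of a cell in $B$. It is attained on a cell of dimension $o(B)$.

\begin{lemma}\label{lem:rank}
For every block $B$, the module $H_*(\cC(B))$ is finitely generated of rank one over $\F[[U]]$, and its free part lies in degrees congruent to $o(B)$ modulo $2$. If $B$ is bounded, the projection to any sub-block with the same open directions induces an isomorphism after inverting $U$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trunc} we may assume that $B$ is bounded. After inverting $U$, all maps $\Phi_i^\sigma$ are quasi-isomorphisms, so all pieces but the base cell are acyclic by \eqref{eq:pair}. For the last statement, choose the base cell in the sub-block.
\end{proof}

Suppose that $i$ is not an open direction of $B$ and that $[k,k+1]\subset B_i$. We can \emph{cut} $B$ into three blocks $B^-$, $B^0$ and $B^+$, given by $x_i\le k$, by $k<x_i<k+1$ and by $x_i\ge k+1$. This gives an exact triangle
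\begin{equation}\label{eq:cut}
H_*(\cC(B^0))\to H_*(\cC(B))\to H_*(\cC(B^-))\oplus H_*(\cC(B^+))\xrightarrow{\ \delta\ }H_{*-1}(\cC(B^0)).
\end{equation}
Call a bounded block $B$ \emph{regular} if $H_*(\cC(B))\simeq\F[[U]]$, with generator in degree $2w(B)-o(B)$. A single cell is regular.

\begin{lemma}\label{lem:cut}
Let $B$ be bounded, and suppose that $B^-$, $B^0$ and $B^+$ are regular. If $w(B^0)=\max(w(B^-),w(B^+))$, then $B$ is regular. Otherwise $w(B^0)$ exceeds this maximum, and $H_*(\cC(B))$ has torsion.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rank}, after inverting $U$ the kernel of $\delta$ projects isomorphically to each of the two summands. So both components of $\delta$ are nonzero. By their degrees, they are $U^{\alpha}$ and $U^{\beta}$, where $\alpha=w(B^0)-w(B^-)$ and $\beta=w(B^0)-w(B^+)$. The cokernel $\F[[U]]/U^{\min(\alpha,\beta)}$ injects into $H_*(\cC(B))$. If it vanishes, say because $\alpha=0$, then $H_*(\cC(B))=\ker\delta$ is generated by $(U^\beta,1)$. This element has degree $2w(B^+)-o(B)=2w(B)-o(B)$.
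\end{proof}

\subsection{Integral surgeries}

For a bounded block $B$ with $o(B)=0$ and an integer $m$, let $\Gamma_m(B)$ be the graph formed by the vertices and edges in $B$ of weight at most $m$.

\begin{proposition}\label{prop:suff}
Let $\rho\in\Z^r$, and suppose that $\Lambda=\Lambda_\rho$ is positive definite. If there is no obstruction at $\rho$, then $S^3_\rho(L)$ is an L-space.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:trunc}, it suffices to show that every bounded block is regular, for every $s_0$. Suppose not, and let $B$ be an irregular block with the fewest cells. By Theorem \ref{thm:MO}(iv) and Lemma \ref{lem:sublink}, we may pass to a sublink and assume that $o(B)=0$.

Cut $B$, and put $m=\max(w(B^-),w(B^+))$. Lemma \ref{lem:cut} gives $w(B^0)>m$, so $\Gamma_m(B)$ is disconnected. Choose vertices $x$ and $x'=x+Z$ in different components, with $|Z|$ as small as possible.

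Let $Z_i\ne0$ and $\sigma=\sgn Z_i$. The edge from $x'$ to $x'-\sigma e_i$ has weight greater than $m$. Indeed, otherwise $x'-\sigma e_i$ would lie in the component of $x'$ and be closer to $x$. Likewise the edge from $x$ to $x+\sigma e_i$ has weight greater than $m$. By \eqref{eq:edge},
$$
a_i^\sigma(s(x'))>0\qquad\text{and}\qquad a_i^\sigma(-s(x))=a_i^{-\sigma}(s(x))>0.
$$
So $s(x')$ and $-s(x)$ are weakly $Z$-descending, and their sum is $\Lambda Z$. Lemma \ref{lem:push} moves them to $Z$-descending points $u$ and $v$. The vector $E=\Lambda Z-u-v$ has $\sgn(Z_i)E_i\le0$ for all $i$, and $E_i=0$ when $Z_i=0$. Thus $(Z,u,v)$ is an obstruction, a contradiction.
\end{proof}

Call an obstruction \emph{tight} if $|E_i|<1$ for all $i$. Since $u+v\in\Z^r$, an obstruction at an integral multislope is tight exactly when $E=0$.

\begin{proposition}\label{prop:nec}
If $\rho\in\Z^r$ is stable, then there is no tight obstruction at $\rho$.
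\end{proposition}

\begin{proof}
By Lemma \ref{lem:stable}(a), the matrix $\Lambda=\Lambda_\rho$ is positive definite and $\rho$ gives an L-space on every sublink. Fix any $s_0$.

We first show that every block has torsion-free homology, by induction on the number of finite endpoints of its closed intervals. A one-point interval counts as having two endpoints. If there are none, the claim follows from Theorem \ref{thm:MO}(i) and (iv). Any other block is $B^-$ or $B^+$ for a cut in which $B$ and $B^0$ have fewer finite endpoints. Their homologies are then free, and they lie in opposite parities by Lemma \ref{lem:rank}. So the first map in \eqref{eq:cut} vanishes. Hence $H_*(\cC(B^-))\oplus H_*(\cC(B^+))$ is an extension of two torsion-free modules, and is torsion-free.

Lemma \ref{lem:cut} and induction on the number of cells now show that all bounded blocks are regular, and that $w(B^0)=\max(w(B^-),w(B^+))$ for every cut of a bounded block. It follows, by the same induction, that each graph $\Gamma_m(B)$ is connected or empty. Indeed, if $\Gamma_m(B^-)$ and $\Gamma_m(B^+)$ are both nonempty, then $w(B^0)\le m$, so an edge of weight at most $m$ joins them.

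Now let $(Z,u,v)$ be a tight obstruction. Take $s_0=-v$, so that $s(Z)=u$, and let $B$ be the box with opposite vertices $0$ and $Z$. By \eqref{eq:edge}, every edge of $B$ at either of these vertices has greater weight than that vertex. Put $m=\max(w(0),w(Z))$. Then $\Gamma_m(B)$ contains both vertices, and one of weight $m$ is isolated. This is a contradiction.
\end{proof}

\subsection{Rational surgeries}

Suppose that $\rho_1\notin\Z$, and write $\rho_1=n-1/t$ with $n\in\Z$ and $t>1$. Let $L^+=L\cup\mu$, where $\mu$ is a meridian of $L_1$ with linking number $1$, and put $\rho^+=(n,\rho_2,\dots,\rho_r,t)$. A slam dunk gives $S^3_{\rho^+}(L^+)=S^3_\rho(L)$. The matrix $\Lambda_\rho$ is the Schur complement of $t$ in $\Lambda_{\rho^+}$, so one is positive definite if and only if the other is.

\begin{lemma}\label{lem:plus}
If $\rho$ is stable for $L$, then $\rho^+$ is stable for $L^+$. Moreover, $L^+$ is an L-space link.
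\end{lemma}

\begin{proof}
On any sublink of $L^+$, the multislope $\rho^+$ gives a surgery on a sublink of $L$ with slopes at least those of $\rho$, possibly summed with a lens space. Now apply both parts of Lemma \ref{lem:stable}. Since all sublinks of $L$ are L-space links, Lemma \ref{lem:stable}(b) shows that all large multislopes on $L$ are stable. So $L^+$ has a stable multislope.
\end{proof}

We write points of $\HH(L^+)$ as
$$
\langle u,\tau\rangle=\big(u+\tfrac12\sgn(\tau)e_1,\ \tau\big),\qquad u\in\HH(L),\quad\tau\in\Z+\tfrac12.
$$
The class dual to $\mu$ is represented by an annulus, so it has norm zero. By Lemma \ref{lem:Q}, the $h$--function of $L^+$ does not depend on $\tau$ for $\tau>0$. Then \eqref{eq:forget} and evenness give
\begin{equation}\label{eq:meridian}
\hat h_{L^+}\langle u,\tau\rangle=\hat h(u)+\tfrac12|\tau|+\tfrac14.
\end{equation}
So $\langle u,\tau\rangle$ descends in direction $(i,\sigma)$, for $i\le r$, if and only if $u$ does. It descends in direction $(\mu,\sigma)$ if and only if
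\begin{equation}\label{eq:mudesc}
\sigma\tau\le-\tfrac32,\quad\text{or}\quad \sigma\tau=-\tfrac12\text{ and $u$ descends in direction }(1,-\sigma).
\end{equation}

\begin{lemma}\label{lem:transfer}
\begin{enumerate}[label=(\alph*)]
\item If $L^+$ has an obstruction at $\rho^+$, then $L$ has an obstruction at $\rho$.
\item If $L$ has a tight obstruction at $\rho$, then $L^+$ has a tight obstruction at $\rho^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compare the triples $(Z,u,v)$ and $((Z,z),\langle u,\tau\rangle,\langle v,\tau'\rangle)$, with vectors $E$ and $E^+$ as in Definition \ref{def:obstruction}. Put $\eta=\frac12(\sgn\tau+\sgn\tau')$. Then $E^+_i=E_i$ for $2\le i\le r$, the number $E_1^+$ is an integer, and
\begin{gather*}
E^+_\mu=tz+Z_1-\tau-\tau',\\
E_1=E_1^++\eta-z-\frac{Z_1}{t}=E^+_1+\eta-\frac{E^+_\mu+\tau+\tau'}{t}.
\end{gather*}
Negating all entries of an obstruction gives an obstruction, so we may assume that $Z_1\ge0$.

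(a) Suppose first that $Z_1>0$, so that $E_1^+\le0$. If $z\ge0$, then $E_1\le1-Z_1/t<1$. If $z<0$, then $E^+_\mu>-1$, and $\tau,\tau'\ge\frac12$ by \eqref{eq:mudesc}. The second formula for $E_1$ again gives $E_1<1$.

Now suppose that $Z_1=0$. If $z\ne0$, then $\tau$ and $\tau'$ have the sign opposite to $z$, and $\sgn(z)E^+_\mu\ge t+1$, which is not allowed. So $z=0$ and $Z\ne0$. Then $E^+_\mu=0$ forces $\tau+\tau'=0$, whence $\eta=0$ and $E_1=E_1^+=0$. In all cases $(Z,u,v)$ is an obstruction.

(b) The number $j=E_1+Z_1/t$ is an integer, and $E_1^+=j+z-\eta$. Tightness gives $j\ge0$, and $j=0$ if $Z_1=0$.

If $j=0$, take $z=0$, $\tau=Z_1+\frac12$ and $\tau'=-\frac12$. Then $E_1^+=E_\mu^+=0$.

If $j\ge1$, take $z=1-j$ and put $q=Z_1+tz=t(1-E_1)>0$. Take $\tau=\lceil q\rceil-\frac12$ and $\tau'=\frac12$. Then $E_1^+=0$ and $E^+_\mu=q-\lceil q\rceil\in(-1,0]$. If $z=0$, then $q$ is an integer and $E^+_\mu=0$. If $z<0$, both points descend in direction $(\mu,-)$ by \eqref{eq:mudesc}, because $Z_1>0$ and so $u$ and $v$ descend in direction $(1,+)$.
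\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The denominator of $t$ is smaller than that of $\rho_1$. So after adding finitely many meridians in this way, we reach an L-space link $L^*$ with an integral multislope $\rho^*$ and the same surgered manifold.

Suppose that $\Lambda_\rho$ is positive definite and that there is no obstruction at $\rho$. By Lemma \ref{lem:transfer}(a), the same holds for $\rho^*$, and Proposition \ref{prop:suff} shows that $S^3_\rho(L)$ is an L-space. Both hypotheses persist when $\rho$ is increased, so $\rho$ is stable.

Conversely, let $\rho$ be stable. Then $\Lambda_\rho$ is positive definite by Lemma \ref{lem:stable}(a). Suppose that $(Z,u,v)$ is an obstruction. For each $i$ with $\sgn(Z_i)E_i\le-1$, increase $\rho_i$ by $|E_i/Z_i|$. This makes $E_i$ zero and changes no other coordinate of $E$. We now have a tight obstruction at a stable multislope. Lemmas \ref{lem:plus} and \ref{lem:transfer}(b) turn it into a tight obstruction at a stable integral multislope on an L-space link. This contradicts Proposition \ref{prop:nec}.
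\end{proof}

\subsection{Staircases and cables}

\begin{proof}[Proof of Corollary \ref{cor:stair}]
(a) The first statement holds because $h$ is determined by these data. For an obstruction at $\rho$, multiply the $i$th inequality by $|Z_i|$ and sum. This gives
$$
Z\cdot\Lambda_\rho Z<|Z|+Z\cdot(u+v)\le(2C+1)|Z|,
$$
so only finitely many $Z$ occur on the compact set. For each of them, the finite coordinates $c_i$ lie in $\frac1{|Z_i|}\Z$. They are bounded above because $\sgn(Z_i)(u_i+v_i)\le 2C$, and below because the orthant meets the compact set.

(b) Here positive definiteness means that all $\rho_i>0$, so only corners with positive coordinates matter. Replacing each $Z_i$ by its sign preserves the conditions on $u$ and $v$, and multiplies each finite $c_i$ by $|Z_i|$. The new finite coordinates are integers between $1$ and $2C+1$.

(c) Positive surgeries on unlinks are L-spaces. By Lemma \ref{lem:stable}(b), the manifold $S^3_\rho(L)$ is an L-space if and only if $\rho$ is stable.
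\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cable}]
We adapt the induction of \cite{GH}. Put $\rho_i=n_i/m_i$. In the $i$th cable, frame one component by $m_in_i$ and the others by $m_in_i+1$. We show that this framing is stable, by induction on the total number of components.

Its quadratic form is $\xi\cdot\Lambda_\rho\xi+\sum_i\sum_{a\ge2}x_{ia}^2$, where $\xi_i=m_i\sum_{a}x_{ia}$, and so it is positive definite. By \cite[Proposition 2.1]{GH}, whose proof takes place in a neighborhood of the companion, the surgery is a connected sum of $S^3_\rho(L)$ and lens spaces. Hence it is an L-space. On a proper sublink, the framing is at least a framing of the same kind on a cable of a sublink of $L$. It therefore gives an L-space, by Lemma \ref{lem:stable}(a) and induction. Now apply Lemma \ref{lem:stable}(b).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Large surgeries}

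\begin{example}
Suppose that all linking numbers vanish, and that $L_i$ bounds a surface of genus $g_i\ge1$ disjoint from the other components. Then $\|Z\|\le\sum(2g_i-1)|Z_i|$. So \eqref{eq:large} holds as soon as each framing is at least $2g_i-1$.
\end{example}

\begin{example}
Let $K$ be any knot, let $m,n>0$ be coprime, and let $L=K_{rm,rn}$ with $r\ge2$. Put $l=mn$ and
$$
N=2g(K_{m,n})-1+(r-1)l.
$$
A Seifert surface for one component meets each parallel copy in $l$ points, so $\|e_i\|\le N$. The classes $e_i-e_j$ are represented by annuli. Thus $\|Z\|\le Nk$, where $k=|\sum Z_i|$. Suppose that all framings are at least $p=\max(N,l+1)$. Then for $Z\ne0$,
$$
Z\cdot\Lambda Z+|Z|\ \ge\ lk^2+(p-l+1)|Z|\ >\ Nk.
$$
So Theorem \ref{thm:large} applies to all these framings, whether or not $K$ is an L-space knot.
\end{example}

\subsection{Stable sets}

The next two examples recover known answers from Theorem \ref{thm:main}.

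\begin{example}
For the Whitehead link that is an L-space link, and for the Borromean rings, one has $\hat h(0)=1$ and $\hat h(s)=\frac12\sum|s_i|$ for $s\ne0$. If $s$ descends in direction $(i,\sigma)$, then $\sigma s_i\le0$, and the origin descends in every direction. The maximal corners come from the triples $(e_i,0,0)$. By Corollary \ref{cor:stair}(c), a surgery with positive slopes is an L-space if and only if every slope is at least $1$.
\end{example}

\begin{example}
Let $L$ consist of an unknot with slope $e\in\Z$ and $k$ meridians with rational slopes $t_j>1$. The surgery is a Seifert fibered space, and $\Lambda_\rho$ is positive definite when $e>\sum1/t_j$. Iterating \eqref{eq:meridian} gives
$$
\hat h\langle u,\tau_1,\dots,\tau_k\rangle=\tfrac12|u|+\tfrac12\sum|\tau_j|+\tfrac k4.
$$
Consider an obstruction with $Z=(N,z_1,\dots,z_k)$, and define $\eta_j$ as in the proof of Lemma \ref{lem:transfer}. That proof shows that $N\ne0$, and we may take $N>0$. Then $u,v\le-1$. The condition at the $j$th meridian gives $z_j-\eta_j\ge-\lceil N/t_j\rceil$, and this value is attained. The condition at the central unknot is
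$$
eN+\sum_j(z_j-\eta_j)-u-v\le0.
$$
Hence a positive definite multislope is stable if and only if
$$
\sum_j\left\lceil\frac N{t_j}\right\rceil\le eN+1\qquad\text{for all }N\ge1.
$$
This is Pinkham's condition \cite{Pinkham} for the corresponding weighted homogeneous singularity to be rational, in agreement with \cite{Nemethi}.
\end{example}

\end{document}
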